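# A four-loop computation of the critical exponents of hierarchical spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellana and Parisi (Phys. Rev. E **82**, 040105(R) (2010)) obtained the correlation-length exponent $\nu$ of the hierarchical Edwards-Anderson model at two loops, and asked how its $\epsilon$-expansion behaves at higher orders. Here we compute the three- and four-loop coefficients in closed form. Numerically,
$$1/\nu=\tfrac13-4\epsilon+423.016\,\epsilon^2+10138.4\,\epsilon^3-2.65525\cdot10^7\,\epsilon^4+O(\epsilon^5).$$
The conformal covariance of the fixed point reduces the computation to nine skeleton graphs, each of which is evaluated by summing geometric series. The method reproduces the two-loop result, and its loop integrals pass an independent four-loop test against Wilson's recursion. The new coefficients show that the signs do not alternate, and that the four-loop term overtakes the one-loop term already at $\epsilon\simeq0.005$.

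## I. Introduction

Quantitative predictions for the spin-glass transition are hard to obtain once mean-field theory fails. For ferromagnets a useful laboratory has been Dyson's model [1], where the Renormalization Group (RG) recursion is exact and the $\epsilon$-expansion can be carried to high order and resummed [2]. Its frustrated counterpart is the Hierarchical Edwards-Anderson model (HEA) [3], which mimics the power-law chain of Ref. [4].

Three kinds of results are available on the transition of the HEA. Firstly, Castellana and Parisi [5] computed $\nu$ at two loops. They proposed to reach higher orders in order to learn whether the series can be resummed (see also [6]). To our knowledge, no further order has been published. Secondly, $\nu$ has been estimated by real-space RG and Monte Carlo methods, with results that are still debated [7, 8]. Finally, a recent preprint [9] proves that the overlap fluctuates at low temperature, but gives no information on the exponents.

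For the short-range spin glass near six dimensions, the expansion has recently been extended from three loops [10] to five [11]. That series involves different loop integrals and does not determine the one of the HEA.

In the present work we obtain $\nu$ for the HEA at four loops. We use the skeleton bootstrap of Polyakov, Migdal, Parisi and Peliti [12], which has been applied to the $\epsilon$-expansion of Euclidean cubic theories [13], together with the known conformal covariance of hierarchical models [14]. The new step is the evaluation of the skeleton expansion on the hierarchical lattice, which turns out to be short enough to do by hand. As in [5], we work within the replica method, and all expansions are formal power series in $\epsilon$.

The HEA is built by joining two independent systems of $2^k$ Ising spins,
$$H_{k+1}=H_k^{(1)}+H_k^{(2)}-2^{-(k+1)\sigma}\sum_{i<j}J_{ij}S_iS_j ,$$
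where the $J_{ij}$ are standard Gaussian variables and $1/2<\sigma<1$. The correlation length diverges as $(T-T_c)^{-\nu}$. We set
$$\epsilon=\sigma-\tfrac23,\qquad \Delta=1-\sigma=\tfrac13-\epsilon,\qquad x=\epsilon\log2,\qquad y=1/\nu ,$$
and use throughout the shorthands
$$[p,q,r]\equiv p+2^{1/3}q+2^{2/3}r,\qquad \Omega\equiv[3,3,3],\qquad \kappa(a)\equiv\frac1{2^a-1}.$$
In this notation the result of [5] is
$$\nu=3+36\epsilon+\big(432-27\,[50,55,53]\log2\big)\epsilon^2+O(\epsilon^3).\tag{1}$$

The paper is organized as follows. In Sec. II we use Wilson's recursion to fix the form of the critical correlation functions, and we solve a one-component model that will serve as a test. In Sec. III we evaluate the skeleton expansion and obtain the main result, Eq. (26). Its consequences are discussed in Sec. IV.

## II. Wilson's method

The distribution of the rescaled overlap of $n$ replicas obeys [5]
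$$\mathcal Z_k[Q]=e^{\frac{\beta^2}4\mathrm{Tr}[Q^2]}\int[dP]\,\mathcal Z_{k-1}\Big[\frac{Q+P}{C^{1/2}}\Big]\mathcal Z_{k-1}\Big[\frac{Q-P}{C^{1/2}}\Big],\qquad C=2^{2\Delta}.$$
A Laplace transform turns the convolution into a square, and the prefactor into a Gaussian average. Dividing by the Gaussian fixed point and rescaling the conjugate variables $\phi_A$, where $A=ab$ is an unordered pair of distinct replicas, we get
$$f_k=\mathsf K(f_{k-1}^2),\qquad (\mathsf Kf)(\phi)=\big\langle f\big(2^{-\Delta}\phi+\sqrt{1-2^{-2\Delta}}\,\chi\big)\big\rangle_\chi .\tag{2}$$
Here $\langle\cdot\rangle$ is the standard Gaussian average. The operator $\mathsf K$ is self-adjoint for this average, and has eigenvalue $2^{-m\Delta}$ on Hermite polynomials of degree $m$.

Let $f$ be the critical fixed point. A scaling operator of dimension $h$ is a solution of
$$\mathsf K(fv)=2^{-h}v ,\tag{3}$$
and has RG eigenvalue $2^{1-h}$. The energy operator therefore has $h=1-y$. The dimension of the overlap is known exactly. Indeed, $\mathsf K\partial=2^\Delta\partial\,\mathsf K$ and $\mathsf K(\phi-\partial)=2^{-\Delta}(\phi-\partial)\mathsf K$, so that
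$$v=\phi_Af+\frac{2(C-1)}{2-C}\,\partial_Af$$
solves Eq. (3) with $h=\Delta$.

The blocks of the lattice form a tree with three branches at each node, whose boundary is the 2-adic projective line. The distance $r_{ij}$ between two points is the size of the smallest block containing both. At the fixed point each link of the tree carries the kernel $\mathsf K$, and each branch contributes a factor $f$ to its node. Since $\mathsf K$ is self-adjoint, the direction towards larger blocks plays no special role.

Inserting an operator replaces $f$ by $v$ along a branch, which costs $2^{-h}$ per link by Eq. (3). Three insertions meet at exactly one node, where they give the constant $\langle v_1v_2v_3\rangle/\langle f^3\rangle$. Counting links, we find that two-point functions are proportional to $r_{12}^{-2h}$, and three-point functions to
$$V(h_1,h_2,h_3)=r_{12}^{\,h_3-h_1-h_2}\,r_{13}^{\,h_2-h_1-h_3}\,r_{23}^{\,h_1-h_2-h_3}.\tag{4}$$
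These are the conformally covariant forms [14].

We now solve Eq. (2) directly for a one-component field. This is needed only for the test at the end of Sec. III. Set $f=1+p$ and $\mathsf k=2\mathsf K/(1-2\mathsf K)$, whose eigenvalues are $\kappa(m\Delta-1)$. Fixed points are the stationary points of
$$\mathcal A=\tfrac16\langle p^3\rangle-\tfrac12\langle p\,\mathsf k^{-1}p\rangle ,$$
and satisfy $\langle f^3\rangle=1-12\mathcal A$. We write $p=\sum_m w^mp_m$, with $p_1=\phi^3-3\phi$. For $m>1$, $p_m$ equals $\frac12\mathsf k\sum_ip_ip_{m-i}$ with its component along $p_1$ removed. The polynomials $p_1,\dots,p_5$ determine $\mathcal A$ to order $w^{10}$. With $\omega=54\Omega w^2$,
$$\begin{aligned}54\Omega\,\mathcal A={}&3(1-e^{-3x})\,\omega+(1+35.664062x+479.19841x^2+9255.820x^3)\,\omega^2\\&+(17.889877+1080.6506x+36391.03x^2)\,\omega^3\\&+(581.69834+52984.34x)\,\omega^4+25955.005\,\omega^5+\cdots\end{aligned}$$
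At the stationary point $\omega=O(x)$, the free energy $F=\log\langle f^3\rangle$ of the fixed point is
$$F=\frac{9x^2}{2\Omega}\exp\big(41.8404\,x-1280.44\,x^2+1.27457\cdot10^5\,x^3+O(x^4)\big).\tag{5}$$

## III. Field-theoretical method

For small $\epsilon$ the critical HEA is described by a 2-adic field theory with interaction $\mathrm{Tr}[Q^3]$ [5]. Its vertex tensor $d_{ABC}$ equals one if the pairs $A,B,C$ form a triangle, and zero otherwise. Replica permutations and spin reversals leave only $\delta_{AB}$ and $d_{ABC}$ as invariant tensors of rank two and three. Hence, by Sec. II, the full propagator and the full vertices are known up to their amplitudes and the value of $y$. We first write the equations that fix these unknowns, then compute the replica factors and the loop integrals, and finally solve for $y$.

We normalize the measure so that the shell $|r|=2^{-j}$ has volume $2^{-j}$, and set
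$$g(a)=\kappa(a)/\kappa(1-a),\qquad g(a)g(1-a)=1,\qquad g(\tfrac13)^3=\Omega .$$
For $a_1+a_2+a_3=1$ one has the star-triangle relation [15, 16]
$$\int dr_0\,r_{01}^{a_1-1}r_{02}^{a_2-1}r_{03}^{a_3-1}=g(a_1)g(a_2)g(a_3)\,r_{23}^{-a_1}r_{13}^{-a_2}r_{12}^{-a_3}.\tag{6}$$
Indeed, with the points at $0,1,\infty$ the sum over shells gives $\sum_i\kappa(a_i)=\prod_ig(a_i)$.

Define a line and an amputated vertex by
$$D_h=\frac{r^{-2h}}{g(1-2h)},\qquad \Gamma=N\,V(1-h_1,1-h_2,1-h_3),$$
$$\frac1{N(h_1,h_2,h_3)}=g(\Sigma-1)\prod_ig(\Sigma-2h_i),\qquad \Sigma=h_1+h_2+h_3 .$$
By Eq. (6), attaching $D_{h_3}$ to $V(h_1,h_2,1-h_3)$ gives $g(h_3+h_1-h_2)\,g(h_3-h_1+h_2)\,V(h_1,h_2,h_3)$. Doing this on all three legs, we get
$$D_{h_1}D_{h_2}D_{h_3}\Gamma=V(h_1,h_2,h_3).\tag{7}$$
Comparison with Eq. (6) shows that for $\Sigma=1$ the vertex $\Gamma$ is point-like, with unit coupling.

We normalize the field so that the full propagator is $\delta_{AB}D_\Delta$. The full cubic vertex is then $u^{1/2}d_{ABC}\Gamma$, with dimensions $(\Delta,\Delta,\Delta)$ and an unknown amplitude $u$. The vertex with one energy insertion is proportional to $\delta_{AB}\Gamma$, with dimensions $(\Delta,\Delta,y)$.

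At the fixed point each of these vertices equals the sum of its skeleton graphs, i.e. the graphs without self-energy or vertex subgraphs, built from full lines and vertices [12]. The bare vertices scale differently from $\Gamma$ and drop out. The equation for the propagator only relates the normalization of the field to the bare one, and is not needed.

Let us close a skeleton graph with $L$ loops by joining its legs to one more vertex. The result is a cubic graph $G$ with $2L+2$ vertices, whose only cuts of at most three lines are those isolating a vertex. Let $P_G$ be its integral, with lines $D_h$, vertices $\Gamma$, and three points fixed at $0,1,\infty$. By covariance the open graph is a multiple of $\Gamma$. By Eq. (7), closing $\Gamma$ itself gives $N$, so that this multiple is $P_G/N$.

There are four ways of reopening $G$ with a given line $l$ as its third leg. The two vertex equations thus read
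$$N(\Delta,\Delta,\Delta)=\sum_G\frac{4u^L}{|\mathrm{Aut}\,G|}\sum_{l\in G}T(G)\,P_{G,l}(\Delta),\tag{8}$$
$$N(\Delta,\Delta,y)=2(n-2)\sum_G\frac{4u^L}{|\mathrm{Aut}\,G|}\sum_{l\in G}T(G\ominus l)\,P_{G,l}(y).\tag{9}$$
In $P_{G,l}(y)$ the line $l$ has dimension $y$ and all others have dimension $\Delta$. The replica factor $T(G)$ is the contraction of the tensors $d$ along $G$, divided by $n(n-1)(n-2)$. The graph $G\ominus l$ is obtained by deleting $l$ and erasing the two resulting vertices of degree two.

Up to four loops there are nine graphs, those of the $6j$, $9j$, $12j$ and $15j$ symbols [17]. They are the Möbius ladders $M_4=K_4$, $M_6=K_{3,3}$, $M_8$, $M_{10}$, the prisms $Y_8$, $Y_{10}$, two graphs $G_{10}$, $G_{10}'$ with three and two squares respectively, and the Petersen graph. At each order the weights $12(L+1)/|\mathrm{Aut}\,G|$ add up to $1,\frac12,4,29$, in agreement with the known count of skeleton graphs [18].

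Let us compute the replica factors. They also occur in the short-range theory [10, 11], and we derive them here to keep the calculation self-contained. Consider three commuting operators acting on ordered couples $(A,B)$: the exchange $\Pi$, the rung $R$ and the crossed square $X$,
$$R_{AB,CD}=\sum_{A'}d_{ACA'}d_{BDA'},\qquad X_{AB,CD}=\mathrm{tr}(d_Ad_Cd_Bd_D).$$
All of them conserve the symmetric difference of $A$ and $B$, so there are three kinds of blocks.

* If $A=B$, then $R$ connects pairs sharing one index. Moreover $X$ is $2(n-2)$ plus four times the matrix connecting disjoint pairs.
* If $\{A,B\}=\{ac,bc\}$, let $O$ change $c$ into any other allowed value. Its eigenvalues are $n-3$ and $-1$, and we have $R=O+\Pi$, $X=(1+\Pi)(n-2+2O)$.
* If $A$ and $B$ are disjoint, then $R$ is the adjacency matrix of an octahedron, and $X=4(1+\Pi)+(n-4)R$.

The joint spectrum is given in Table I. Eight of the nine graphs are traces of products of these operators, as shown in Table II. As a check, Table I satisfies $\mathrm{Tr}RX=\mathrm{Tr}R^3$, $\mathrm{Tr}X^2=\mathrm{Tr}R^4$ and $\mathrm{Tr}R^2X=\mathrm{Tr}R^4\Pi$, whose two sides represent the same graph.

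| multiplicity | $R$ | $X$ | $\Pi$ |
|---|---|---|---|
| $1$ | $2n-4$ | $2(n-2)^2$ | $+$ |
| $n-1$ | $n-4$ | $8-2n$ | $+$ |
| $n(n-3)/2$ | $-2$ | $2n$ | $+$ |
| $\binom n2$ | $n-2$ | $6n-16$ | $+$ |
| $\binom n2$ | $n-4$ | $0$ | $-$ |
| $(n-3)\binom n2$ | $0$ | $2n-8$ | $+$ |
| $(n-3)\binom n2$ | $-2$ | $0$ | $-$ |
| $\binom n4$ | $4$ | $4n-8$ | $+$ |
| $2\binom n4$ | $-2$ | $16-2n$ | $+$ |
| $3\binom n4$ | $0$ | $0$ | $-$ |

*Table I. Joint spectrum of the replica operators.*

For the Petersen graph we count directly. A nonzero term of the contraction is a family of circuits covering each line twice, labelled by replicas so that circuits sharing a line have different labels. The circuits have lengths $5,6,8,9$ and total length 30. Four labels never suffice, since they would give a three-colouring of the lines. Hence a cover consists of five mutually adjacent circuits, or of six pentagons.

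Completing a given circuit to a cover, one finds the following.

* Each of the 12 pentagons lies in one cover by six pentagons, and these are mutually adjacent. This gives 2 covers.
* Each of the 20 nonagons lies in one cover, of lengths $(5,5,5,6,9)$.
* Each of the 15 octagons lies in two covers, of lengths $(5,5,6,6,8)$.
* Five hexagons cannot occur. The hexagons are the complements of the ten closed neighbourhoods, and $-1$ is not an eigenvalue of the graph, so each would have to be used $1/2$ times.

Therefore $T=(n-3)(n-4)\{50+2(n-5)\}$.

Finally, deleting $l$ turns each square containing exactly one end of $l$ into a triangle. A triangle shrinks to a vertex at the price of a factor $T_3=n-2$. This gives the last column of Table II.

| $G$ | trace of | $\lvert\mathrm{Aut}\,G\rvert$ | $T(G)$ at $n=0$ | $\sum_lT(G\ominus l)$ |
|---|---|---|---|---|
| $M_4$ | $R^2\Pi$ | 24 | $-2$ | $6$ |
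| $M_6$ | $R^3\Pi$ | 72 | $-16$ | $9T_3$ |
| $Y_8$ | $R^4$ | 48 | $-104$ | $12T_3^2$ |
| $M_8$ | $R^4\Pi$ | 16 | $0$ | $4T(M_6)$ (rungs) $+\,8T_3^2$ (rim) |
| $Y_{10}$ | $R^5$ | 20 | $272$ | $5T(Y_8)+10T_3^3$ |
| $M_{10}$ | $R^5\Pi$ | 20 | $-192$ | $5T(M_8)+10T_3^3$ |
| $G_{10}$ | $R^3X$ | 4 | $192$ | $2T(Y_8)+5T(M_8)+4T_3T(M_6)+4T_3^3$ |
| $G'_{10}$ | $RX^2$ | 8 | $320$ | $T(Y_8)+8T(M_8)+4T_3T(M_6)+2T_3^3$ |
| Petersen | | 120 | $480$ | $15T(M_8)$ |

*Table II. The skeleton graphs and their replica factors.*

We now turn to the integrals, and first show that $P_G$ is analytic when all dimensions are close to $1/3$. Any configuration of the integration points spans a subtree. Thus $P_G$ is a finite sum, over the shapes of this subtree, of products of geometric series, one for each internal segment [16].

When all dimensions equal $1/3$, the integrand is a product of factors $r^{-2/3}$ along the graph obtained from $G$ by replacing each vertex with a triangle. A segment that cuts $m$ of these factors contributes $\kappa(m/3-1)$. Since $G$ is a skeleton, $m\ge4$ unless the segment isolates one triangle. In that case it contributes $\kappa(\Sigma-1)$, whose simple pole is cancelled by the zero of $N$. This proves analyticity.

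The same argument shows that the integrals converge when $\Sigma>1$ at every vertex. This holds for the solution found below at small $\epsilon<0$, which is enough to determine the series. Since $u=O(\epsilon)$, a graph with $L$ loops is needed to order $4-L$ in $x$ and in $s\equiv(y-\frac13)\log2$.

All the integrals can be reduced to four points. Four points are grouped by the tree in one of the channels $\mathrm I=12|34$, $\mathrm{II}=13|24$, $\mathrm{III}=14|23$, with a central segment of length $j\ge1$. For a conformal invariant $\mathcal F$ and $a_1+a_2+a_3=1$, the integral of
$$\mathcal F\,(r_{12}r_{34})^{a_1-1}(r_{13}r_{24})^{a_2-1}(r_{14}r_{23})^{a_3-1}$$
with three points fixed is
$$\{\mathcal F\}_{a_1,a_2,a_3}=\sum_{j\ge1}\Big(2^{-a_1j}\mathcal F|_{\mathrm I,j}+2^{-a_2j}\mathcal F|_{\mathrm{II},j}+2^{-a_3j}\mathcal F|_{\mathrm{III},j}\Big).\tag{10}$$
The only invariants we need are
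$$\Psi_{\mathrm I,h}=r_{12}^h\,r_{34}^{1-h}\int dr_0\,(r_{01}r_{02})^{-h}(r_{03}r_{04})^{h-1}$$
and its analogues in channels II and III. To evaluate it, we sum over the node where $r_0$ leaves the subtree of the four points. In its own channel this gives
$$2^{-hj}\Big\{2\kappa(h)+\sum_{i=1}^{j-1}2^{(2h-1)i}+2^{(2h-1)j}\,2\kappa(1-h)\Big\},$$
and in the other two it gives $2\kappa(h)+2\kappa(1-h)+j-1$. Hence
$$\Psi_h=\begin{cases}c(h)2^{-hj}+c(1-h)2^{-(1-h)j}&\text{in its own channel,}\\ E(h)+j&\text{otherwise,}\end{cases}\tag{11}$$
where $c(h)=2\kappa(h)+\kappa(1-2h)=g(h)^2g(1-2h)$ and $E(h)=c(h)+c(1-h)$.

By Eq. (7), the line $l$, its two vertices and the four adjacent lines combine into
$$g(y)^{-2}(r_{12}r_{34})^{-2\Delta}\,\Psi_{\mathrm I,y}.\tag{12}$$

The sums in Eq. (10) are derivatives of $\sum_j2^{-aj}=\kappa(a)$. In particular we set
$$\Phi_h(a)\equiv\sum_{j\ge1}2^{-aj}(E(h)+j)=\kappa(a)\big(E(h)+1+\kappa(a)\big).$$
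The required constants are $\kappa(\frac13)=[1,1,1]$, $\kappa(\frac23)=\frac13[1,2,1]$, $\kappa(1)=1$, $\kappa(\frac43)=\frac1{15}[1,2,4]$, and
$$\psi(s)\equiv\log\frac{g(y)}{g(1/3)}=g_1s+g_2s^2+g_3s^3+\cdots,$$
$$g_1=-\tfrac13[10,5,4],\qquad g_2=\tfrac16[14,11,9],\qquad g_3=-\tfrac1{18}[182,145,115],$$
$$c(y)=\Omega+3[54,43,34]s^2+\cdots,\qquad E(y)=\tfrac13[5,10,8]-4g_2s-6g_3s^2+\cdots$$

The one-loop graph can be computed exactly. Its two remaining vertices give $N(\Delta,\Delta,\Delta)^2g(\Delta)^2(r_{13}r_{24})^{2\Delta-2}\Psi_{\mathrm{II},\Delta}$, so that the integral is $\{\Psi_{\mathrm I,y}\Psi_{\mathrm{II},\Delta}\}_{1-2\Delta,\,2\Delta-1,\,1}$. With $\theta=e^{-3x}-1$, Eqs. (10)-(12) yield
$$P_{M_4}=\frac{g(1-2\Delta)\,\kappa(1+3\epsilon)^2}{g(y)^2g(\Delta)^2}\Big(1+\theta\,(E(y)+1)+\theta^2\rho\Big),\tag{13}$$
$$\begin{aligned}c(\Delta)\rho={}&c(y)\Phi_\Delta(1-2\Delta+y)+c(1-y)\Phi_\Delta(2-2\Delta-y)\\&+c(1-\Delta)\Phi_y(\Delta)+(E(y)+2)(E(\Delta)+2)+2 .\end{aligned}$$
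At $x=0$ we find $\rho=\frac13[26,21,16]-\frac13[116,92,72]s+O(s^2)$. The expansion of Eq. (13) through third order can then be written as
$$\log(\Omega P_{M_4})=-2\psi(s-3x)-\psi(-4x).\tag{14}$$
The pure $x^3$ term does not affect $\nu$ at four loops. It is most easily fixed by the equivalence of the six lines, which gives $d/dx=-6\,\partial_s$ along $s=-x$.

For the other graphs we first set $x=0$, and write $\Omega P_{G,l}=e^{-2\psi(s)}m_{G,l}(s)$. All vertices away from $l$ are now point-like. We keep four of them, labelled $1,\dots,4$, and integrate the others with Eq. (6). With lines $r^{-2/3}$ and $\Psi\equiv\Psi_{1/3}$, only four pieces occur:

* $(12)$, a line between 1 and 2, equal to $r_{12}^{-2/3}$.
* $(123)$, a vertex joined to $1,2,3$, equal to $\Omega\,(r_{12}r_{13}r_{23})^{-1/3}$.
* $(12|34)$, two adjacent vertices joined to $1,2$ and to $3,4$, equal to $\Omega\,(r_{12}r_{34})^{-2/3}\Psi_{\mathrm I}$.
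* $(13|4|23)$, a chain of three vertices joined to $1,3$, to $4$, and to $2,3$. Integrating its two ends first, we get $\Omega^2(r_{12}r_{13}r_{23})^{-1/3}r_{34}^{-2/3}\Psi_{\mathrm I}$.

By Eq. (12), the marked line counts as a piece $(12|34)_y$, with $\Psi_{\mathrm I,y}$ in place of $\Psi_{\mathrm I}$. Restoring the normalization of the $3L+3$ lines, $m$ is $\Omega^{-L}$ times the integral of the product of the pieces. For example,
$$\begin{aligned}\Omega\,m_{M_6}&=c(y)\kappa(\tfrac13+y)+c(1-y)\kappa(\tfrac43-y)+2\Phi_y(\tfrac13)\\&=\Omega^2-[102,78,63]s+\tfrac12[1318,1054,833]s^2+\cdots\end{aligned}$$
Hence $m_{M_6}=\Omega\exp(\lambda_1s+\lambda_2s^2+\cdots)$, with
$$\lambda_1=-\tfrac13[2,0,3],\qquad\lambda_2=\tfrac1{18}[90,66,31].\tag{15}$$
The other entries of Table III follow from Eqs. (10) and (11) in the same way.

| $G$ | pieces | $m$ | value to the order needed |
|---|---|---|---|
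| $M_6$ | $(13)(14)(23)(24)(12\vert34)_y$ | $\Omega^{-1}\{\Psi_{\mathrm I,y}\}_{\frac13,\frac13,\frac13}$ | Eq. (15) |
| $Y_8$ | $(13)(24)(12\vert34)(12\vert34)_y$ | $\Omega^{-1}\{\Psi_{\mathrm I,y}\Psi_{\mathrm I}\}_{-\frac13,\frac13,1}$ | $\Omega^2-\frac13[428,337,273]s$ |
| $M_8$, rim | $(24)(123)(134)(12\vert34)_y$ | $\{\Psi_{\mathrm I,y}\}_{0,\frac13,\frac23}$ | $\frac13[125,95,75]-[142,113,89]s$ |
| $M_8$, rung | $(13)(24)(14\vert23)(12\vert34)_y$ | $\Omega^{-1}\{\Psi_{\mathrm I,y}\Psi_{\mathrm{III}}\}_{\frac13,\frac13,\frac13}$ | $\frac13[125,95,75]-\frac23[142,113,89]s$ |
| $Y_{10}$ | $(14)(13\vert4\vert23)(32\vert1\vert42)$ | $\{\Psi_{\mathrm I}^2\}_{0,\frac23,\frac13}$ | $\frac13[1415,1120,890]$ |
| $M_{10}$ | $(14)(13\vert4\vert23)(32\vert4\vert12)$ | $\{\Psi_{\mathrm I}\Psi_{\mathrm{II}}\}_{\frac13,\frac13,\frac13}$ | $[465,370,295]$ |
| $G_{10}$ | $(123)(12\vert34)(14\vert2\vert34)$ | $\{\Psi_{\mathrm I}\Psi_{\mathrm{II}}\}_{0,\frac13,\frac23}$ | $\frac13[1149,918,727]$ |
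| $G'_{10}$ | $(12\vert34)(12\vert34)(13\vert24)$ | $\Omega^{-1}\{\Psi_{\mathrm I}^2\Psi_{\mathrm{II}}\}_{-\frac13,\frac13,1}$ | $\frac13[1027,821,651]$ |
| Petersen | $(12\vert34)(13\vert24)(14\vert23)$ | $\Omega^{-1}\{\Psi_{\mathrm I}\Psi_{\mathrm{II}}\Psi_{\mathrm{III}}\}_{\frac13,\frac13,\frac13}$ | $\frac13[805,635,510]$ |

*Table III. The loop integrals at $x=0$.*

The dependence on $x$ requires no new integral. For the three-loop graphs we need only the first order, where the shifts of the lines contribute additively.

For $M_6=K_{3,3}$ we need the second order, and we fix it by symmetry, in the spirit of [19]. Let $s_{ij}=(h_{ij}-\frac13)\log2$ be the shifts of the nine lines, $\tau_v$ their sum at the vertex $v$, and $\tau$ their total. The only linear invariant of the graph is $\tau$. The quadratic invariants are $\tau^2$, $\sum s_{ij}^2$ and $\sum\tau_v^2$.

Suppose that $\tau_v=0$ for the three vertices on one side of $K_{3,3}$. These vertices are point-like and can be fixed at $0,1,\infty$, so that Eq. (7) gives $P_{M_6}=1$. On this subspace $\tau=0$, while the other two quadratic invariants remain independent. Their coefficients must therefore vanish. Through second order $P_{M_6}$ depends on $\tau$ only, and it can be read from the case $x=0$:
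$$\log P_{M_6}=-2\psi(\tau)+\lambda_1\tau+\lambda_2\tau^2,\qquad\tau=s-8x.\tag{16}$$

We can now solve Eqs. (8) and (9). Let
$$z=2x-s=(2\sigma-1-y)\log2$$
measure the deviation from the mean-field exponent. The value $y=\Delta$ in Eq. (8) corresponds to $z=3x$. From the definition of $N$ and Eq. (14),
$$\frac{N(\Delta,\Delta,y)}{P_{M_4}}=\frac{e^{-z}-1}{2e^z-1}\,e^{-\psi(z-4x)-2\psi(2x-z)+2\psi(-x-z)+\psi(-4x)}\equiv-z\,e^{H(z)+h_0}.$$
Here $h_0=-6g_1x-6g_2x^2+O(x^3)$ is independent of $z$, and through third order
$$H(z)=\tfrac16[5,10,8]\,z+\big(\tfrac{25}{24}-g_2\big)z^2+20g_2zx-(1+g_3)z^3-6g_3z^2x-30g_3zx^2.\tag{17}$$
Setting $u=-Ue^{h_0}$ and $I_{G,l}=e^{(L-1)h_0}P_{G,l}/P_{M_4}$, the two equations become
$$3x\,e^{H(3x)}=-\sum_G\frac{4(-U)^L}{|\mathrm{Aut}\,G|}\sum_lT(G)\,I_{G,l}(3x),\tag{18}$$
$$z\,e^{H(z)}=-2(n-2)\sum_G\frac{4(-U)^L}{|\mathrm{Aut}\,G|}\sum_lT(G\ominus l)\,I_{G,l}(z).\tag{19}$$
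At one loop $I=1$. At two loops Eq. (16) gives $I=\Omega e^{K(z)}$, with
$$K(z)=-\lambda_1(z+6x)+\lambda_2(z+6x)^2-20g_2\,x(z+3x).\tag{20}$$
At three loops the terms in $g_1$ cancel, and
$$I_{G,l}=m_G(0)+(3x-z)\,m'_{G,l}(0)-x\sum_{l'}m'_{G,l'}(0).\tag{21}$$
At four loops $I=m_G(0)$.

So far $n$ is arbitrary. We now take $n=0$, set $v=-2U$, and insert Tables II and III:
$$\begin{aligned}3x\,e^{H(3x)}={}&v+2\Omega\,v^2e^{K(3x)}+13v^3\big(\Omega^2+4[428,337,273]x\big)\\&-[131630,105025,83230]\,v^4,\end{aligned}\tag{22}$$
$$\begin{aligned}z\,e^{H(z)}={}&2v-\Omega\,v^2e^{K(z)}\\&-\tfrac23v^3\big([115,82,69]-[428,337,273](z+9x)+2[142,113,89](z+29x)\big)\\&-\tfrac13[79175,62923,49945]\,v^4 .\end{aligned}\tag{23}$$
Solving order by order, we find up to $O(x^5)$
$$v=3x-\tfrac12[93,78,84]x^2-\tfrac12[18141,14928,10800]x^3+\tfrac18[110283909,87742470,69618828]x^4,\tag{24}$$
$$z=6x-3[50,55,53]x^2-3[2206,2029,1431]x^3+\tfrac34[35388202,28138097,22343645]x^4.\tag{25}$$
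Since $1/\nu=\frac13+2\epsilon-z/\log2$, the four-loop exponent is
$$\boxed{\begin{aligned}\frac1\nu={}&\frac13-4\epsilon+3\big(50+55\cdot2^{1/3}+53\cdot2^{2/3}\big)(\log2)\,\epsilon^2\\&+3\big(2206+2029\cdot2^{1/3}+1431\cdot2^{2/3}\big)(\log2)^2\epsilon^3\\&-\frac34\big(35388202+28138097\cdot2^{1/3}+22343645\cdot2^{2/3}\big)(\log2)^3\epsilon^4+O(\epsilon^5).\end{aligned}}\tag{26}$$
Equivalently,
$$\nu=3+36\epsilon-3375.15\,\epsilon^2-1.77434\cdot10^5\,\epsilon^3+2.40031\cdot10^8\,\epsilon^4+O(\epsilon^5).$$
The exponents of the susceptibility and of the order parameter follow to the same order by scaling, as $(2\sigma-1)\nu$ and $(1-\sigma)\nu$.

This computation can be compared with Wilson's method in two ways. Firstly, Eq. (26) truncated at order $\epsilon^2$ is exactly Eq. (1).

Secondly, for the one-component model all the $T(G)$ equal one, and Eq. (8) states that the vacuum functional [20]
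$$uN(\Delta,\Delta,\Delta)-12\sum_G\frac{u^{L+1}P_G}{|\mathrm{Aut}\,G|}$$
is stationary in $u$. Its stationary value should be the free energy of the fixed point, up to an $\epsilon$-independent factor coming from the volume of the conformal group. We use this relation only as a test. Inserting Eqs. (14), (16) and Table III, we obtain the stationary value
$$\frac{9x^2}{2\Omega}\exp\big(41.8404\,x-1280.44\,x^2+1.27457\cdot10^5\,x^3+O(x^4)\big).$$
This agrees with Eq. (5), which was derived without any Feynman graph. The last coefficient involves all nine graphs, so the comparison tests the loop integrals and the symmetry factors at four loops.

## IV. Conclusions

We have extended the $\epsilon$-expansion of the exponent $\nu$ of the HEA from two to four loops, with exact coefficients. Equations (18) and (19) hold for any replica number, and the integrals of Table III can be reused for other cubic theories on the same lattice.

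The result bears on the question raised in [5]. The corrections to $1/\nu$ have signs $-,+,+,-$, so the alternation suggested by the first two orders does not persist. Their growth is also uneven: the ratios of successive coefficients have absolute values of about $106$, $24$ and $2600$. Irregular signs and an abrupt growth at fourth order have also been found for the short-range spin glass [10, 11].

The four-loop term exceeds the two-loop one for $\epsilon\gtrsim0.0040$, and the one-loop one for $\epsilon\gtrsim0.0053$, whereas the non-mean-field region extends up to $\epsilon=1/3$. In particular, the minimum of $1/\nu$ that the two-loop truncation has at $\epsilon\simeq0.0047$ is absent from the four-loop truncation. A disagreement between the truncated series and numerical estimates at $\epsilon\gtrsim10^{-2}$ is therefore not, by itself, evidence against the perturbative fixed point.

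Four coefficients cannot decide whether the series is Borel summable, and that question remains open.
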